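\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\title{How much of the motion is Poncelet's?\\
{\Large -- Exact Degrees of Freedom of Celestial $(n_4)$ Configurations --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman, G\'evay, Richter-Gebert and Tabachnikov proved that every trivial celestial $(n_4)$ configuration can be built on an arbitrary Poncelet polygon, and hence has at least two degrees of freedom. We prove the converse of their closure theorem and study when the number two is exact.

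For three rings of points we answer this for all parameters. A generic Poncelet realisation of $m\#(a,b;c,a;b,c)$ has exactly two degrees of freedom if and only if the parameters avoid three explicit families. For each of these families we construct further real motions; in one of them there are at least $m/2-3$ degrees of freedom. For any number of rings we show that two is exact when $m$ is a prime not dividing an explicit integer attached to the symbol. We also find celestial configurations that move although they are not trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

\rightline{\small\it Man muss immer umkehren.}
\rightline{\small\it Attributed to Jacobi}
\medskip

Once a configuration has been seen to move, one wants to know whether one has seen all of its motions. In 2024 Berman, G\'evay, Richter-Gebert and Tabachnikov~\cite{BGRT} discovered that Poncelet's Porism sets a large class of $(n_4)$ configurations in motion. Their theorem gives a sufficient condition for movability and a lower bound for the number of degrees of freedom. This article goes in the opposite direction. We ask which configurations can follow a Poncelet polygon, and which of them can do nothing else.

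\subsection{Celestial configurations}

An $(n_4)$ configuration consists of $n$ points and $n$ lines, each incident with four objects of the other kind. The symbol
\[
m\#(a_1,b_1;a_2,b_2;\ldots;a_k,b_k)
\]
describes a way to make one. In an $m$-gon, join the vertices that are $a_1$ steps apart, intersect the resulting lines that are $b_1$ steps apart, and continue with the new points. If this construction returns to a regular starting polygon without unintended incidences, the result is a \emph{celestial} configuration \cite{BB,Gr}. The symbol is \emph{trivial} if the multisets $[a_1,\ldots,a_k]$ and $[b_1,\ldots,b_k]$ agree.

The trivial symbols with three rings are the symbols $m\#(a,b;c,a;b,c)$. The smallest gives the Gr\"unbaum--Rigby $(21_4)$ configuration~\cite{GR}, and those containing the letter $1$ go back to K\'arteszi; see~\cite{GKP}.

\subsection{Movable $(n_4)$ configurations}

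Berman \cite{Be06,Be08} constructed movable $(n_4)$ configurations with rotational symmetry, and examples with arbitrarily many parameters were given in~\cite{BFP}. The main theorem of \cite{BGRT} says that the construction of a trivial symbol closes on every \emph{Poncelet polygon}, that is, on every polygon inscribed in one conic and circumscribed about another. Modulo projective transformations this gives two degrees of freedom. Its proof reduces everything to the case of three rings. We strengthen this theorem in three ways.

\begin{itemize}
\item We give a necessary and sufficient condition for an arbitrary symbol to close on a given convex Poncelet polygon. Only trivial symbols close on all of them (Theorem~A).
\item We determine exactly when a generic Poncelet realisation with three rings has no further motion (Theorem~B). Further motions exist if two letters and $m$ have a common factor, if $m$ is even and all letters are odd, or if $m>8$ and the letters are $a$, $m/4$, $m/2-a$. There are no other exceptions.
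\item For prime $m$ and any number of rings we give an arithmetic condition that excludes further motions, even at the regular polygon (Theorem~C).
\end{itemize}

Small Poncelet polygons and the Gr\"unbaum--Rigby configuration are studied by other methods in the companion paper \cite{BGRT2}, and we claim no priority for the case $m=7$.

Several of our tools are borrowed. The parametrisation of Poncelet polygons is Jacobi's. That the rings of a Poncelet grid differ by axial scalings is known from \cite{LT,Sch} and is used in~\cite{BGRT}. Bobenko, Schief and Techter \cite{BST} parametrised incircular nets and their circle centres by Jacobi functions, and their checkerboard nets suggested Sections~\ref{sec:E1} and~\ref{sec:E2}. Solving a linearised equation by products of eigenfunctions is a standard device in integrable systems~\cite{Kr}. The last step in the proof of Theorem~C follows the usual proof of Chebotar\"ev's theorem on roots of unity~\cite{SL}.

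\subsection{Overview of the paper}

Section~\ref{sec:prelim} introduces coordinates. Section~\ref{sec:main} states and proves the three theorems, except for one core lemma whose proof is in the Appendix. Section~\ref{sec:ex} contains examples, including a movable celestial configuration that is not trivial, and says what remains open.

\section{Preliminaries on Poncelet polygons}\label{sec:prelim}

\subsection{Jacobi's coordinates}

We use standard facts on elliptic and theta functions from \cite[Chapters 21, 22]{WW}. Fix a nome $q=e^{\ii\pi\tau}\in[0,1)$ with quarter period $K$. We write $\sn x$, $\cn x$, $\dn x$, $\am x$ for the Jacobi functions \emph{evaluated at $2Kx/\pi$}. For $q=0$ these are $\sin x$, $\cos x$, $1$, $x$. With $w=x-y$, the addition theorems give
\begin{align}
\cn x\cn y+\dn w\sn x\sn y&=\cn w,\label{add1}\\
\sn x\cn y-\dn w\cn x\sn y&=\sn w\dn y.\label{add2}
\end{align}
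A line $l$ and a point $p$ are incident if $\langle l,p\rangle=l_1p_1+l_2p_2-l_3p_3$ vanishes. Put
\[
p(x)=(\cn x,\sn x,1),\qquad D(w)=\diag(1,\dn w,\cn w).
\]
Then \eqref{add1} reads
\begin{equation}\label{inc}
\langle D(w)p(y),\,p(y\pm w)\rangle=0 .
\end{equation}
For $0<w<\pi/2$ the chords $D(w)p(y)$ of the unit circle envelop the ellipse with semi-axes $\cn w$ and $\cn w/\dn w$. Every pair of nested ellipses is projectively equivalent to such a pair. Hence the convex Poncelet $m$-gons are, up to projective transformations, the polygons
\[
P(q,x_0)=\big(p(x_0+2\pi i/m)\big)_{i\in\mathbb Z/m},\qquad x_0\in\mathbb R .
\]
From now on a Poncelet polygon is a real projective image of one of these. Star polygons between nested ellipses reduce to this case by relabelling.

\subsection{Rings and positions}

Let $m\ge7$, and write the letters $a_1,b_1,\ldots,a_k,b_k$ as $s_1,\ldots,s_{2k}$. They are positive integers below $m/2$, and cyclically adjacent letters are distinct. We label points and lines by \emph{positions} $\nu\in\mathbb Z/2m$. The ring $R_0$ is the starting polygon, with vertex $i$ at position $2i$. The element of $R_l$ at position $\nu$ is the join ($l$ odd) or the meet ($l$ even) of the elements of $R_{l-1}$ at positions $\nu\pm s_l$. The polygon \emph{closes} if $R_{2k}=R_0$, position by position.

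Put $\alpha_s=\pi s/m$, $D_s=D(\alpha_s)$ and $x_\nu=x_0+\pi\nu/m$. If $R_0=P(q,x_0)$, then \eqref{inc} shows by induction that
\begin{equation}\label{rings}
R_l=\big(G_l\,p(x_\nu)\big)_{\nu\equiv s_1+\dots+s_l\ (\mathrm{mod}\ 2)},\qquad G_0=I,\quad G_l=G_{l-1}^{-1}D_{s_l}.
\end{equation}

\subsection{Degrees of freedom}

Suppose that $P$ closes. Nearby realisations of the same incidences are determined by their first rings, so they correspond to the closing polygons near $P$. The \emph{number of degrees of freedom at $P$} is the local dimension of this real semialgebraic set, minus $8$.

We describe an infinitesimal displacement of a point or line $G\,p(x)$ by two numbers $(t,r)$, standing for the velocity
\begin{equation}\label{vel}
G\cdot(-t\dn x\sn x,\ \ t\dn x\cn x,\ \ r\dn^2x).
\end{equation}
The complexified displacements of $R_0$ form the space $\mathbb C^{2m}=\bigoplus_{j\in\mathbb Z/m}V_j$, where the \emph{mode} $V_j$ consists of the functions $(t,r)=e^{\ii jx}\cdot(\text{constant vector})$. We call the five modes $j\equiv0,\pm1,\pm2$ \emph{standard}.

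Rotate $P(q,x_0)$ by the angle $-x_0$. Since
\[
\am x=x+\sum_{n\ge1}\frac{2q^n\sin 2nx}{n(1+q^{2n})},
\]
the result $P^\varepsilon$ depends only on $\varepsilon=qe^{2\ii x_0}$, and it is real analytic on the disc $|\varepsilon|<1$. The polygon $P^0$ is regular. \emph{Generic} will mean: for all $\varepsilon$ outside a proper real analytic subset of the disc.

\begin{lemma}\label{lem:tangent}
The map $(T,\varepsilon)\mapsto TP^\varepsilon$, where $T\in\mathrm{PGL}_3(\mathbb R)$, is an immersion at $(I,0)$. Its complexified tangent space there is the sum of the standard modes.
\end{lemma}

\begin{proof}
Projective vector fields contribute eight dimensions. Their components $t,r$ on the circle are trigonometric polynomials of degree at most $2$. If $r$ vanishes at all vertices, then it vanishes identically. The field then preserves the circle, so $t$ has degree at most $1$. Varying $\varepsilon$ gives $r=0$ and $t=\cos2x$, $\sin2x$. Thus we obtain all ten dimensions of the standard modes.
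\end{proof}

\section{From Poncelet motions to all motions}\label{sec:main}

\subsection{Three theorems}

We first decide which symbols close on a Poncelet polygon. The assertion about trivial symbols is the theorem of \cite{BGRT}, in our real setting.

\begin{theoremA*}
For an arbitrary symbol, $P(q,x_0)$ closes if and only if $\sum(a_i+b_i)$ is even and
\begin{equation}\label{closure}
\prod_{i}\cn\alpha_{a_i}=\prod_{i}\cn\alpha_{b_i},\qquad
\prod_{i}\dn\alpha_{a_i}=\prod_{i}\dn\alpha_{b_i}.
\end{equation}
For a trivial symbol this holds for all $q$. For any other symbol it holds for at most finitely many $q$.
\end{theoremA*}

\begin{proof}
By \eqref{rings}, $G_{2k}=\prod D_{b_i}D_{a_i}^{-1}$ is a positive diagonal matrix with first entry $1$. If $R_{2k}=R_0$, even only as sets, then $G_{2k}$ preserves the unit circle and is therefore the identity. This is \eqref{closure}, and the positions of the two rings must then have the same parity. The converse follows from \eqref{rings}.

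Both sides of the first equation in \eqref{closure} are algebraic functions of the elliptic modulus, analytic on $[0,1)$. So this equation holds either finitely often or always. Suppose that it always holds. The product formula for $\cn$ gives
\[
\log\cn x=\mathrm{const}+\log\cos x+\sum_{n\ge1}\frac{2q^n\cos2nx}{n(1+(-q)^n)} .
\]
Comparing lowest order terms in $q$, we find successively that $\sum_i\cos 2n\alpha_{a_i}=\sum_i\cos2n\alpha_{b_i}$ for all $n\ge1$. The multisets $[\pm a_i]$ and $[\pm b_i]$ in $\mathbb Z/m$ thus have the same Fourier transform, and the symbol is trivial.
\end{proof}

We call a trivial symbol \emph{Poncelet-rigid at $P$} if the closing polygons near $P$ form a $10$-dimensional manifold consisting of Poncelet polygons. There are then exactly two degrees of freedom at $P$.

Permuting the letters of $m\#(a,b;c,a;b,c)$ only changes the starting ring and the direction of the construction.

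\begin{definition}
The symbol $m\#(a,b;c,a;b,c)$ is \emph{exceptional} if, after a permutation of the letters, one of the following holds:
\begin{itemize}
\item[\rm(E1)] $d=\gcd(a,c,m)>1$;
\item[\rm(E2)] $m$ is even and $a,b,c$ are odd;
\item[\rm(E3)] $m>8$, $b=m/4$, $a+c=m/2$ and $\gcd(a,m)=1$.
\end{itemize}
\end{definition}

\begin{theoremB*}
Let $a,b,c<m/2$ be distinct positive integers. The symbol $m\#(a,b;c,a;b,c)$ is Poncelet-rigid at a generic Poncelet polygon if and only if it is not exceptional.

In the cases {\rm(E1)}, {\rm(E2)}, {\rm(E3)} there are at least $d+1$, $5$, $m/2-3$ degrees of freedom, respectively, at $P^\varepsilon$ for all sufficiently small $|\varepsilon|$.
\end{theoremB*}

The \emph{area} $\mathcal A$ of a trivial symbol is the signed area of the closed lattice polygon with successive edge vectors
\[
(a_1^2,a_1^4),\ -(b_1^2,b_1^4),\ \ldots,\ (a_k^2,a_k^4),\ -(b_k^2,b_k^4).
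\]
It is an integer, since exchanging adjacent edges until they cancel changes it by areas of lattice parallelograms.

\begin{theoremC*}
If $m$ is a prime that does not divide the area of a trivial symbol, then the symbol is Poncelet-rigid at the regular polygon and at a generic Poncelet polygon.
\end{theoremC*}

\subsection{The linearised construction}

Fix a trivial symbol and $x_0$. Let $W_q$ be the differential of the map $R_0\mapsto R_{2k}$ at its fixed point $P(q,x_0)$.

\begin{lemma}\label{lem:rank}
If $W_q-I$ has rank at least $2m-10$ for some $q$, then the symbol is Poncelet-rigid at a generic Poncelet polygon. If this holds for $q=0$, then it is also Poncelet-rigid at $P^0$.
\end{lemma}

\begin{proof}
By analyticity, both the rank bound and the immersion property of Lemma~\ref{lem:tangent} hold generically. Wherever they both hold, the implicit function theorem puts the nearby closing polygons inside a $10$-dimensional manifold. By Theorem~A the Poncelet polygons fill an open neighbourhood in this manifold.
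\end{proof}

Consider an incidence between elements with parameters $x$ and $y$, where $w=x-y=\pm\alpha_s$. Differentiating it with \eqref{add2} and \eqref{vel} gives
\[
\sn w\dn x\dn y\,(t_x-t_y)+\cn w\,(r_x\dn^2x+r_y\dn^2y)=0 .
\]
Put
\[
A(x,y)=\frac{\cn(x-y)\dn x}{\sn(x-y)\dn y}.
\]
The equation becomes the case $\eta_s=0$ of
\begin{equation}\label{lin}
e^{\pm\ii\eta_s}\big(t_x+A(x,y)r_x\big)=t_y+A(y,x)r_y,\qquad x-y=\pm\alpha_s .
\end{equation}
The complex numbers $\eta_s$, one for each distinct letter, are auxiliary \emph{twists}. Equation \eqref{lin} is symmetric in the two elements. Since $A(y,y\pm\alpha_s)$ have opposite signs, it determines the displacement of each ring from that of the preceding ring. Composing these maps gives an operator $W_q(\eta)$, analytic in $q$ and $\eta$, with $W_q(0)=W_q$.

For $q=0$ we have $A(x,y)=\cot(x-y)$, and the modes are preserved. In the basis $e^{\ii jx}(1,0)$, $e^{\ii jx}(0,-\ii)$, a step with letter $s$ acts by
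\begin{equation}\label{M}
M_s=\begin{pmatrix}\cos\phi_s&\cot\alpha_s\sin\phi_s\\ \tan\alpha_s\sin\phi_s&-\cos\phi_s\end{pmatrix},\qquad \phi_s=j\alpha_s+\eta_s .
\end{equation}
This matrix has trace $0$ and determinant $-1$. For three rings, $W_0(\eta)$ acts on $V_j$ as $N^2$, where $N=M_cM_bM_a$. The Cayley--Hamilton theorem and a direct multiplication give
\begin{equation}\label{CH}
N^2-I=(\tr N)\,N,\qquad \tr N=-\det(v_a,v_b,v_c),
\end{equation}
where $v_s=(\cos\phi_s,\ \cot\alpha_s\sin\phi_s,\ \tan\alpha_s\sin\phi_s)$.

\subsection{Proof of Theorem B}

\subsubsection{The non-exceptional symbols}

Call $j$ \emph{resonant} if $\tr N=0$ at $\eta=0$. By \eqref{CH}, the resonant modes are the infinitesimal motions of the regular configuration. Non-standard ones occur even for non-exceptional symbols, for instance $j=8$ for $m=35$ and the letters $1,11,16$. We do not classify them. Instead we show that they disappear for small $q>0$.

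A non-exceptional symbol has the following two properties.
\begin{itemize}
\item[(S)] If $j\not\equiv0 \pmod m$, then at most one of the three numbers $\sin j\alpha_s$ vanishes.
\item[(C)] For no integer $j$ do all three numbers $\cos j\alpha_s$ vanish.
\end{itemize}
Property (S) holds because (E1) fails. If (C) failed, then (S) applied to $2j$ would give $j\equiv m/2$, and all letters would be odd.

By (S), the vectors $v_a,v_b$ are independent for $j\not\equiv0$. Moreover, they do not both lie in the plane spanned by $v_c$ and $\partial v_c/\partial\eta_c$, since that plane is spanned by $(1,0,0)$ and $(0,\cot\alpha_c,\tan\alpha_c)$. Hence $\partial\tr N/\partial\eta_c\ne0$ at $\eta=0$ for each resonant $j\not\equiv0$. By \eqref{CH}, the operator $W'=\partial W_0/\partial\eta_c|_{\eta=0}$ then maps $V_j$ onto itself.

The following core lemma is proved in the Appendix.

\begin{lemma}\label{core}
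Let the symbol be non-exceptional. Let $\mathcal F\subset\mathbb C^{2m}$ be spanned by the limits, as $q\to0^+$, of all convergent families $f_q$ that satisfy
\[
W_q(0,0,\eta_c(q))\,f_q=f_q\qquad\text{for some }\eta_c(q)\neq0\text{ tending to }0 .
\]
Then $\mathcal F$ contains every non-standard resonant mode.
\end{lemma}

Let $\mathcal I$ be the vector space of all limits, as $q\to0^+$, of convergent families of vectors in the image of $W_q-I$. For small $q>0$ the rank of $W_q-I$ is at least $\dim\mathcal I$. By \eqref{CH}, $\mathcal I$ contains all non-resonant modes. For a family $f_q\to f$ as in the lemma,
\[
\frac{(W_q-I)f_q}{\eta_c(q)}=\frac{W_q(0)-W_q(0,0,\eta_c(q))}{\eta_c(q)}\,f_q\ \longrightarrow\ -W'f .
\]
So $\mathcal I\supset W'\mathcal F$, and $\mathcal I$ contains all $m-5$ non-standard modes. Thus $\dim\mathcal I\ge2m-10$, and Lemma~\ref{lem:rank} gives Poncelet-rigidity.

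It remains to construct the further motions in the exceptional cases. Each of the three lower bounds exceeds $2$ and holds on an open set of $\varepsilon$, so they also prove the ``only if'' part.

\subsubsection{Case (E1): unequal steps}\label{sec:E1}

A ring of points lies between two letters $s,s'$ of the symbol; write $[\nu;s,s']$ for its element at position $\nu$. A ring of lines also lies between two letters; write $[\nu;s]$ for its elements, where $s$ is the third letter. The incidences are
\[
[\nu;s,s']\in[\nu\pm s';s],\qquad [\nu;s,s']\in[\nu\pm s;s'].
\]
So points and lines behave like the faces and edges of a cubic lattice, as in Schief's Darboux maps~\cite{Schief}.

Let $\delta\colon\mathbb Z\to\mathbb R$ be small and $2d$-periodic, and put $U(\nu)=x_\nu+\delta(\nu)$. To $[\nu;s]$ assign the line $D(h)^{-1}p(y)$, where $U(\nu\pm s)=y\pm h$. Of any two letters $s,s'$, one is divisible by $d$. Therefore we can write
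\[
U(\nu\pm s\pm s')=x\pm h\pm h'
\]
for all four choices of signs. To $[\nu;s,s']$ assign the point $D(h)D(h')p(x)$. All incidences hold by~\eqref{inc}.

Up to the transformation $D_aD_c$, the first ring is $\big(p(x_\nu+\delta(\nu+a+c))\big)$. At the regular polygon, varying $\delta$ gives one tangent direction in each mode $j=lm/d$ with $0<l<d$. Since $a/d$ and $c/d$ are distinct positive integers below $m/(2d)$, we have $m/d\ge5$, so these modes are non-standard. With Lemma~\ref{lem:tangent} we obtain an immersed family of closing polygons of dimension $10+(d-1)$ that contains $P^\varepsilon$ for small $\varepsilon$.

\subsubsection{Case (E2): lifting to space}\label{sec:E2}

This construction works for any number of rings.

\begin{lemma}\label{lem:lift}
Let $m$ be even and let all letters of a symbol be odd. Put
\[
\hat D_s=\diag\big(1,\ \dn\alpha_s,\ \cn\alpha_s,\ (-1)^{(s-1)/2}\sn\alpha_s\big).
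\]
If $\prod\hat D_{a_i}=\prod\hat D_{b_i}$, then the polygon $\big(p(x_\nu)+(-1)^{\nu/2}\dn x_\nu\cdot\beta\big)$ closes for all small $\beta\in\mathbb R^3$.
\end{lemma}

\begin{proof}
Points have even positions and lines have odd positions. For even $\nu$ put $\hat p_\nu=(p(x_\nu),(-1)^{\nu/2}\dn x_\nu)\in\mathbb R^4$. This is well defined because $m$ is even. Now let $\nu$ be odd and $y=x_\nu$. By \eqref{add1}, and by \eqref{add2} with $x$ and $y$ exchanged, all vectors $X=\hat D_s\hat p_{\nu\pm s}$ with odd $s$ satisfy
\[
X_3=X_1\cn y+X_2\sn y,\qquad X_4=(-1)^{(\nu+1)/2}(X_2\cn y-X_1\sn y).
\]
So they lie on one line of $\mathbb{RP}^3$.

Lift $R_{2l}$ to $(\hat G_{2l}\hat p_\nu)$, where $\hat G_{2l}=\prod_{i\le l}\hat D_{b_i}\hat D_{a_i}^{-1}$. The four points on the line at position $\nu$ of $R_{2l-1}$ lift to $\hat G_{2l-2}\hat D_{a_l}^{-1}\hat D_s\hat p_{\nu\pm s}$ with $s=a_l,b_l$, which are collinear. By hypothesis $\hat G_{2k}=I$. Finally, project by $X\mapsto(X_1,X_2,X_3)+X_4\beta$.
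\end{proof}

At the regular polygon, varying $\beta$ gives three independent tangent vectors in the sum of the modes $m/2$ and $m/2\pm1$. These are non-standard since $m\geq 8$. For a trivial symbol the lemma applies for every $q$. As $\dn$ is proportional to the derivative of $\am$, the family is analytic in $\varepsilon$ after rescaling $\beta$. Lemma~\ref{lem:tangent} now gives at least $2+3$ degrees of freedom.

\subsubsection{Case (E3): centrally symmetric polygons}

Here $m=4b$ with $b\ge3$, and $a$ is odd. We consider polygons near $P^0$ that are symmetric about the origin of the affine plane. Let $\mathbf v_i$ be the vertex at position $2ia$ and $\mathbf w_i$ the vertex at position $2ia+2b$.

The line of $R_3$ at position $\nu=2ia-b$ is constructed from the eight vertices at positions $\nu\pm a\pm b\pm c$. They form the quadrilaterals
\[
(\mathbf v_i,\mathbf v_{i-1},-\mathbf v_i,-\mathbf v_{i+1})\quad\text{and}\quad
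(\mathbf w_i,\mathbf w_{i-1},-\mathbf w_i,-\mathbf w_{i+1}).
\]
Corresponding sides meet in four points. Two of them belong to $R_2$, and the other two belong to the ring $R_4$ obtained by running the construction backwards. So the polygon closes if and only if these four points are collinear for every~$i$.

Let $F_i$ be the matrix with columns $\mathbf v_i,\mathbf w_i$, and put $g_i=F_i^{-1}F_{i+1}$. Write a real $2\times2$ matrix $g$ as the map $\zeta\mapsto\lambda\zeta+\omega\bar\zeta$ of $\mathbb C$, with determinant $\Delta=|\lambda|^2-|\omega|^2$. By Cramer's rule, the line through $e_1,ge_1$ meets the line through $e_2,ge_2$ in a point $X$ with
\[
X_1-X_2=h(g):=\frac{\im(\lambda^2-\omega^2)-2\im\lambda}{1+\Delta-2\re\lambda}.
\]
In the frame $F_i$, the values of $X_1-X_2$ at our four points are therefore
\[
h(g_{i-1}^{-1}),\quad -h(-g_{i-1}^{-1}),\quad -h(g_i),\quad h(-g_i).
\]
Let $\mathcal S_\mu$ be the set of $g$ with $-h(g)=h(-g)=\mu$. Equivalently,
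\begin{equation}\label{Smu}
2\im\lambda=\mu(1+\Delta),\qquad \im\omega^2=\mu(\Delta-1)\re\lambda .
\end{equation}
Since $g^{-1}$ has coefficients $(\bar\lambda,-\omega)/\Delta$, the condition $g\in\mathcal S_\mu$ implies $g^{-1}\in\mathcal S_{-\mu}$. Hence, if all $g_i$ lie in the same $\mathcal S_\mu$, then the four points lie on the line $X_1-X_2=\mu$, and the polygon closes.

Poncelet polygons have this property. By \eqref{rings}, their line of $R_3$ is $D_aD_b^{-1}D_c\,p(x_\nu)$. The line $X_1-X_2=1$ through $\mathbf v_i$ and $-\mathbf w_i$ is $D_b\,p(x_\nu)$. As $\dn x\dn(\pi/2-x)$ is constant, we have $D_aD_cD_b^{-2}=\diag(1,1,\mu)$ for some $\mu$. So the first line is $X_1-X_2=\mu$ for every $i$.

We now count parameters. Let $J$ be multiplication by $\ii$. Then $F_{i+b}=F_iJ^a$, and conjugation by $J$ preserves $\mathcal S_\mu$. Modulo linear maps, our closing polygons thus correspond to the tuples
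\[
g_0,\ldots,g_{b-1}\in\mathcal S_\mu\quad\text{with}\quad g_0g_1\cdots g_{b-1}=J^a .
\]
Different tuples give projectively inequivalent labelled polygons, because an equivalence commutes with the central symmetry and is therefore linear.

The regular polygon has $\omega_i=0$, $\lambda_i=\lambda_*=e^{2\ii\alpha_a}$ and $\mu=\sin2\alpha_a$. Since $\mu\re\lambda_*\ne0$, the equations \eqref{Smu} locally determine $\lambda$ from $\mu$ and $\omega$, and $\omega$ enters only to second order. So $\mu,\omega_0,\ldots,\omega_{b-1}$ give $2b+1$ real coordinates.

First require only that $g_0\cdots g_{b-1}$ be a positive multiple of $J^a$. The linearisation of this condition is $d\mu=0$ and $\sum\lambda_*^{2i}\omega_i=0$. It therefore defines a manifold $\mathcal N$ of dimension $2b-2$. The remaining equation is $\Psi=\prod\det g_i-1=0$, and by \eqref{Smu}
\[
\Psi=\frac{\im\sum\omega_i^2}{\mu\re\lambda_*}+\text{higher order terms}.
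\]
For $b\ge3$ the form $\sum\omega_i^2$ does not vanish identically on a complex hyperplane. So the Hessian of $\Psi$ on $\mathcal N$ is indefinite at and near the regular point. At every nearby zero, either the gradient is non-zero or this Hessian forces $\Psi$ to change sign. The zero set thus has local dimension $2b-3=m/2-3$ at each such point. This completes the proof of Theorem~B.\qed

\subsection{Proof of Theorem C}

By Lemma~\ref{lem:rank} it suffices to show that $W_0-I$ is invertible on each non-standard mode $V_j$. As $m$ is odd, we may take $j$ even. Then $\cos j\alpha$ and $g=\sin j\alpha/(\sin\alpha\cos\alpha)$ are integer polynomials in $\sigma=\sin^2\alpha$, and \eqref{M} becomes
\[
M(\sigma)=\begin{pmatrix}\cos j\alpha&(1-\sigma)g\\ \sigma g&-\cos j\alpha\end{pmatrix}.
\]
Put $H(\sigma)=M(0)M(\sigma)=I+\sigma X+\sigma^2Y+\cdots$. On $V_j$, the operator $W_0$ is the product of the matrices $H(\sigma_{b_i})^{-1}H(\sigma_{a_i})$.

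Regard the $\sigma_s$ as independent variables. Modulo terms of degree $4$,
\[
H(\sigma)H(\sigma')-H(\sigma')H(\sigma)\equiv(\sigma\sigma'^2-\sigma^2\sigma')[X,Y].
\]
Exchanging adjacent factors until they cancel gives $W_0-I\equiv\pm\mathcal A(\sigma)[X,Y]$. Here $\mathcal A(\sigma)$ is defined like $\mathcal A$, with $\sigma_s$ in place of $s^2$.

To find $\det[X,Y]$, apply this to three rings, where $\mathcal A(\sigma)$ is the Vandermonde determinant of $\sigma_a,\sigma_b,\sigma_c$, up to sign. By \eqref{CH}, $\det(W_0-I)=-(\tr N)^2$, and $\pm\tr N$ is the determinant with rows $g(\sigma_s)\cdot(\cos j\alpha_s/g(\sigma_s),\,1,\,\sigma_s)$. Since $g(0)=j$ and
\[
\frac{\cos j\alpha}{g}=\frac1j\Big(1-\frac{j^2+2}{3}\,\sigma-\frac{(j^2-1)(j^2-4)}{45}\,\sigma^2-\cdots\Big),
\]
we obtain
\[
\det[X,Y]=-\Big(\frac{j^2(j^2-1)(j^2-4)}{45}\Big)^2 .
\]
This integer is prime to $m$.

Now set $\sigma_s=\sin^2\alpha_s$ and localise at the prime above $m$ in $\mathbb Q(\cos(2\pi/m))$. There $\sigma_1$ is a uniformiser, and $\sigma_s\equiv s^2\sigma_1$ modulo $\sigma_1^2$. Hence, on $V_j$,
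\[
\det(W_0-I)\equiv\sigma_1^6\,\mathcal A^2\det[X,Y]\not\equiv0\pmod{\sigma_1^7}.
\]
This proves Theorem~C.\qed

\section{Examples}\label{sec:ex}

\subsection{Three and four rings}

For three rings, $\mathcal A=\pm(a^2-b^2)(b^2-c^2)(c^2-a^2)$, which is never divisible by a prime $m$. So for prime $m$ there are exactly two degrees of freedom already at the regular polygon. This covers the configuration $13\#(5,2;4,5;2,4)$ of~\cite{BGRT}. By Theorem~B, the configuration $8\#(3,1;2,3;1,2)$ of that paper generically has exactly two as well.

In contrast, its configuration $10\#(2,3;4,2;3,4)$ is of type (E1) and has at least three degrees of freedom. The $(48_4)$ configuration $16\#(1,4;7,1;4,7)$ is of type (E3) and has at least five.

For $m\#(a,b;c,d;b,a;d,c)$ the area is $\pm(a^2-b^2)(c^2-d^2)(a^2+b^2-c^2-d^2)$. So Theorem~C applies whenever $m$ is prime and $a^2+b^2\not\equiv c^2+d^2\pmod m$.

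\subsection{Moving without Poncelet}

Theorem~A might suggest that only trivial celestial configurations can move. This is false.

\begin{theorem}
If $4\mid m$ and all letters are odd, then a celestial configuration has at least three degrees of freedom, whether it is trivial or not.
\end{theorem}

\begin{proof}
By Theorem~A with $q=0$ we have $\prod\cos\alpha_{a_i}=\prod\cos\alpha_{b_i}$. The number $1+m/2$ is prime to $2m$. The corresponding automorphism of $\mathbb Q(e^{\ii\pi/m})$ sends $\cos\alpha_s$ to $-(-1)^{(s-1)/2}\sin\alpha_s$ for odd $s$. So the hypothesis of Lemma~\ref{lem:lift} holds at $q=0$. The three resulting motions are independent of the projective ones, as shown after that lemma.
\end{proof}

An example is $24\#(1,3;9,5;7,3;9,11)$. With $\gamma_s=\cos(\pi s/24)$, the triple angle formula gives $4\gamma_1\gamma_7\gamma_9=\gamma_3$ and $4\gamma_3\gamma_5\gamma_{11}=\gamma_9$. Hence $\gamma_1\gamma_7\gamma_9^2=\gamma_3^2\gamma_5\gamma_{11}$, and the regular polygon closes. To four decimals, the rings of points have radii $1$, $1.0731$, $0.5176$, $0.3411$, and the lines have distances $0.9914$, $0.4107$, $0.3151$, $0.1305$ from the centre. An unintended incidence would require the quotient of a distance by the radius of a non-adjacent ring to equal some $\gamma_s$ with $s$ odd, and none does. This is therefore a movable, non-trivial celestial $(96_4)$ configuration.

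\subsection{What remains open}

For more than three rings, Theorem~C is only a sufficient condition, and we do not have a classification like Theorem~B. In the exceptional cases we have proved lower bounds only. Finally, our rigidity statements are local. They do not exclude other components of the realisation space.

\appendix
\section{Proof of the core lemma}

We construct exact solutions of \eqref{lin} depending on two complex parameters. We then use these parameters to make $\eta_a$ and $\eta_b$ vanish, and show that $\eta_c$ cannot vanish as well.

\subsection{Exact solutions}

Put $\Phi_z(x)=\vartheta_3(x+z)/\vartheta_3(x)$. For an integer $j$, and for $z,z'\in\mathbb C$ that are not poles of $\sn$, define
\[
f_{z,z'}(x)=e^{\ii jx}\,\Phi_z(x)\Phi_{z'}(x)\,\Big(\frac{\cn z\dn x}{\dn(x+z)},\ \sn z\Big).
\]
The zeros of $\Phi_z$ cancel those of $\dn(x+z)$.

\begin{lemma}\label{lem:bloch}
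Suppose that, for $s=a,b,c$,
\begin{equation}\label{disp}
e^{-2\ii\eta_s}=e^{2\ii j\alpha_s}\,\frac{\vartheta_1(z+\alpha_s)\,\vartheta_1(z'+\alpha_s)}{\vartheta_1(z-\alpha_s)\,\vartheta_1(z'-\alpha_s)},
\end{equation}
with all four theta values non-zero. Then $W_q(\eta)$ fixes both $f_{z,z'}$ and $f_{z',z}$.
\end{lemma}

\begin{proof}
With the non-zero constant $C(z)=\pi\vartheta_1'(0)\sn z/(2K\vartheta_1(z))$ we have
\[
\frac{\cn z\dn x}{\dn(x+z)}+\sn z\cdot A(x,y)=C(z)\,\frac{\vartheta_1(z+x-y)}{\vartheta_1(x-y)}\,\frac{\Phi_z(y)}{\Phi_z(x)} .
\]
Indeed, for generic $x,z$ both sides are elliptic in $y$ with periods $\pi,\pi\tau$. Their only poles are simple ones at $y=x$ and at the zero of $\vartheta_3$. They have the same residue at $y=x$, and both vanish at $y=x+z$.

Give each ring of points the displacement $\rho f_{z,z'}$ and each ring of lines the displacement $\rho' f_{z',z}$, with one constant per ring. For a point $x$ and a line $y$, the factor $\Phi_z(y)\Phi_{z'}(x)$ cancels from \eqref{lin}, which becomes
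\[
\frac{\rho'}{\rho}=-\frac{C(z)}{C(z')}\,e^{\pm\ii(j\alpha_s+\eta_s)}\,\frac{\vartheta_1(z\pm\alpha_s)}{\vartheta_1(z'\mp\alpha_s)} .
\]
By \eqref{disp}, both signs give the same value, and it depends only on $s$. Each letter is used once in a join and once in a meet, so the constant of $R_6$ equals that of $R_0$. Finally, \eqref{disp} is symmetric in $z$ and $z'$.
\end{proof}

We shall expand \eqref{disp} by the following consequences of the product formulas:
\begin{align}
\log\frac{\vartheta_1(z+\alpha)}{\vartheta_1(z-\alpha)}&=\log\frac{\sin(z+\alpha)}{\sin(z-\alpha)}+4\sum_{n\ge1}\frac{q^{2n}\sin2nz\sin2n\alpha}{n(1-q^{2n})},\label{th1}\\
\log\frac{\vartheta_4(z+\alpha)}{\vartheta_4(z-\alpha)}&=4\sum_{n\ge1}\frac{q^{n}\sin2nz\sin2n\alpha}{n(1-q^{2n})}.\label{th4}
\end{align}

From now on the symbol is non-exceptional, and $j$ is non-standard and resonant. Write $u_s=\cos2\alpha_s$; these three numbers are distinct. A fixed invertible linear map takes $\sin2\alpha_s\cdot v_s$ to $(\sin(j-2)\alpha_s,\sin j\alpha_s,\sin(j+2)\alpha_s)$. Resonance therefore gives real numbers $\kappa_-,\kappa_0,\kappa_+$, not all zero, with
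\begin{equation}\label{res}
\kappa_-\sin(j-2)\alpha_s+\kappa_0\sin j\alpha_s+\kappa_+\sin(j+2)\alpha_s=0,\qquad s=a,b,c .
\end{equation}
The equations for $a$ and $b$ are independent. Moreover $\kappa_+\ne\kappa_-$. Otherwise \eqref{res} would read $(\kappa_0+2\kappa_+u_s)\sin j\alpha_s=0$, contradicting (S).

\subsection{The generic case: $\kappa_+\kappa_-\ne0$}

Let $Q_0(\alpha)=\kappa_-e^{-2\ii\alpha}+\kappa_0+\kappa_+e^{2\ii\alpha}$. Its values at $\pm\alpha_s$ have non-zero imaginary part, and \eqref{res} says that $e^{2\ii j\alpha_s}Q_0(\alpha_s)=Q_0(-\alpha_s)$. Every nearby complex trigonometric polynomial $Q$ of this form is proportional to
\begin{equation}\label{factor}
2\sin(z+\alpha)\sin(z'+\alpha)=\cos(z-z')-\cos(z+z'+2\alpha).
\end{equation}
We use $Q$, modulo scalars, as a coordinate for the unordered pair $\{z,z'\}$. By \eqref{th1}, the twists in \eqref{disp} are given by
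\begin{equation}\label{eta}
-2\ii\eta_s=L_s(Q)+4\sum_{n\ge1}\frac{q^{2n}S_n(Q)\sin2n\alpha_s}{n(1-q^{2n})}.
\end{equation}
Here $S_n=\sin2nz+\sin2nz'$ and $L_s(Q)=\log\big(e^{2\ii j\alpha_s}Q(\alpha_s)/Q(-\alpha_s)\big)$ are holomorphic in $Q$, and $L_s(Q_0)=0$.

The equations $L_a=0$ and $L_b=0$ define two distinct lines in the projective plane of polynomials $Q$, and $dL_a,dL_b$ are independent at $Q_0$. So $\eta_a=\eta_b=0$ has a solution $Q(q)$, holomorphic in $q^2$, with $Q(0)=Q_0$. Along it, $\eta_c(q)$ is holomorphic and $\eta_c(0)=0$.

\medskip\noindent\textbf{The third twist does not vanish identically.}
Suppose that it does. Write $Q_0(\alpha)Q_0(-\alpha)=E(\cos2\alpha)$, where
\[
E(u)=4\kappa_+\kappa_-u^2+2\kappa_0(\kappa_++\kappa_-)u+\kappa_0^2+(\kappa_+-\kappa_-)^2 .
\]
For any variation $\dot Q$, the function $\dot Q(\alpha)Q_0(-\alpha)-\dot Q(-\alpha)Q_0(\alpha)$ is a combination of $\sin2\alpha$ and $\sin4\alpha$. Hence
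\[
dL_s(\dot Q)=\sin2\alpha_s\cdot\ell(u_s)/E(u_s)
\]
for a polynomial $\ell$ of degree at most $1$ that does not depend on $s$.

The coefficient of $q^2$ in \eqref{eta} shows that a polynomial $\ell+4S_1(Q_0)E$ has the three roots $u_a,u_b,u_c$. Since $E$ has degree exactly $2$, this forces
\[
S_1(Q_0)=2\sin(z+z')\cos(z-z')=0 .
\]
By \eqref{factor}, $e^{2\ii(z+z')}=\kappa_+/\kappa_-\ne1$ at $Q_0$. So $\cos(z-z')=0$, which means $\kappa_0=0$. It also follows that $Q(q)=Q_0+O(q^4)$.

Now $\kappa_+\ne-\kappa_-$, since otherwise \eqref{res} would contradict (C). Therefore $S_2(Q_0)=-2\sin2(z+z')\ne0$. The coefficient of $q^4$ shows that a polynomial $\ell(u)+4S_2(Q_0)\,uE(u)$ has the roots $u_a,u_b,u_c$. This is a cubic without quadratic term, so $u_a+u_b+u_c=0$.

Thus the six distinct roots of unity $Z=e^{\pm2\ii\alpha_s}$ have sum zero. By \eqref{res} they all satisfy
\begin{equation}\label{poly}
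\kappa_+(Z^{j+2}-1)+\kappa_-(Z^j-Z^2)=0 .
\end{equation}
We use the following classification \cite{CJ,PR}. A vanishing sum of six roots of unity consists of three antipodal pairs, or consists of two equilateral triples, or is a rotation of
\[
\zeta_5+\zeta_5^2+\zeta_5^3+\zeta_5^4-\zeta_3-\zeta_3^2,\qquad \zeta_n=e^{2\pi\ii/n}.
\]

\emph{Antipodal pairs.} The set of letters is invariant under $s\mapsto m/2-s$, so it has the form $\{s,m/4,m/2-s\}$. Since (E1) and (E3) fail, $m=8$. Putting $Z=\ii$ in \eqref{poly} gives $j\equiv2\pmod4$. Then $j$ is standard, a contradiction.

\emph{Equilateral triples.} Since \eqref{poly} holds at $Z,\zeta_3Z,\zeta_3^2Z$, its terms with exponents in any one class modulo $3$ add up to zero. For $j\equiv1$, $2$, $0\pmod3$ this gives $\kappa_-=0$, $\kappa_+=0$, $\kappa_+^2=\kappa_-^2$, respectively. All of these have been excluded.

\emph{The remaining sum.} Invariance under conjugation forces the rotation to be $\pm1$. The letters are then $m/5,2m/5,m/6$ or $m/10,3m/10,m/3$. So $30\mid m$ and two letters are divisible by $3$, which is (E1).

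Hence $\eta_c(q)\ne0$ for all small $q>0$.

\medskip\noindent\textbf{The limits span $V_j$.}
At $q=0$ we have $f_{z,z'}=e^{\ii jx}(\cos z,\sin z)$. If $z\not\equiv z'\pmod\pi$ at $Q_0$, then the limits of $f_{z,z'}$ and $f_{z',z}$ span $V_j$. Otherwise choose $z=z'$ at $Q_0$, and replace the second vector by $(f_{z,z'}-f_{z',z})/(z-z')$. This is holomorphic across $z=z'$, and by continuity it is fixed by $W_q(\eta)$ there too. Its limit is $e^{\ii jx}(-\sin z,\cos z)$. In both cases $V_j\subset\mathcal F$.

\subsection{The special case: $\kappa_+\kappa_-=0$}

For a suitable choice of $j'=j\pm1$, equation \eqref{res} now reads
\[
\mu_-\sin(j'-1)\alpha_s+\mu_+\sin(j'+1)\alpha_s=0,\qquad s=a,b,c,
\]
with real $\mu_\pm$, not both zero. If $\mu_+\mu_-=0$ or $\mu_+=\mu_-$, then (S) gives $j'\equiv0,\pm1$, and $j$ would be standard. The case $\mu_+=-\mu_-$ contradicts (C). Choose $z_0$ with $e^{2\ii z_0}=-\mu_+/\mu_-$. Then $\sin2z_0\neq0$ and $|\cos2z_0|>1$, and the equation becomes
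\[
e^{2\ii j'\alpha_s}\sin(z_0+\alpha_s)=\sin(z_0-\alpha_s).
\]

We apply Lemma~\ref{lem:bloch} with $j'+1$ in place of $j$ and with $z'=\pi\tau/2+\xi$. The half-period formulas give
\[
\frac{\vartheta_1(z'+\alpha)}{\vartheta_1(z'-\alpha)}=e^{-2\ii\alpha}\,\frac{\vartheta_4(\xi+\alpha)}{\vartheta_4(\xi-\alpha)} .
\]
Substitute $z=z_0+q^2\delta$ and $\xi=\xi_0+q\chi$, where $\xi_0$ is $0$ or $\pi/2$. By \eqref{th1} and \eqref{th4},
\[
\frac{-2\ii\eta_s}{q^2\sin2\alpha_s}=\frac{2\delta}{\cos2z_0-u_s}+4\sin2z_0+8\chi\cos2\xi_0+16\,q\chi\,u_s+O(q^2),
\]
and the right side is holomorphic in $(q,\delta,\chi)$. By the implicit function theorem, $\eta_a=\eta_b=0$ has a holomorphic solution with $\delta(0)=0$ and $\chi(0)=\mp\frac12\sin2z_0\ne0$.

If $\eta_c$ also vanished identically, the coefficient of $q$ would give a non-trivial linear relation between the functions $1/(\cos2z_0-u)$, $1$ and $u$ at $u=u_a,u_b,u_c$. This would be a non-zero quadratic polynomial with three roots. So $\eta_c(q)\ne0$ for small $q>0$, and $\eta_c(q)\to0$.

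It remains to compute the limits. The function $\Phi_{z'}(x)$ is a constant multiple of $e^{-\ii x}\vartheta_2(x+\xi)/\vartheta_3(x)$, and
\[
\frac{\cn z'}{\sn z'\,\dn(x+z')}=\frac{\dn\xi\,\sn(x+\xi)}{\cn(x+\xi)} .
\]
Hence suitable multiples of $f_{z,z'}$ and $f_{z',z}$ tend to
\[
e^{\ii j'x}\cos(x+\xi_0)\,(\cos z_0,\sin z_0)\quad\text{and}\quad e^{\ii j'x}\big(\sin(x+\xi_0),\cos(x+\xi_0)\big).
\]
Combining the two choices of $\xi_0$, we see that $\mathcal F$ contains
\[
e^{\ii(j'\pm1)x}(\cos z_0,\sin z_0)\quad\text{and}\quad e^{\ii(j'\pm1)x}(1,\pm\ii).
\]
Since $\cos^2z_0+\sin^2z_0\neq0$, these vectors span $V_{j'+1}$ and $V_{j'-1}$. One of these two modes is $V_j$. This proves Lemma~\ref{core}.\qed

\end{document}
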